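# A short proof of pointwise nonlinear stability of noncharacteristic viscous boundary layers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nguyen and Zumbrun reduced the nonlinear stability of large-amplitude noncharacteristic boundary layers to an Evans function condition. We give a short proof of their pointwise, $L^p$ and Sobolev decay estimates. A weighted sup-norm inequality reduces the problem to a time-mollified Green function, so that neither high-frequency expansions nor Kawashima-type energy estimates are needed. The original statement requires two substantive corrections, which we justify by counterexamples.

## 1. Introduction

### Setting and theorem

Let $\bar U(x)\to U_+$ be a stationary solution, of any amplitude, of
$$\tilde U_t+F(\tilde U)_x=(B(\tilde U)\tilde U_x)_x,\qquad x,t>0,\quad \tilde U\in\mathbb R^n. \tag{1}$$
We use the hypotheses of [NZ].

**(A)** There are coordinates $\tilde W=(\tilde W^I,\tilde W^{II})\in\mathbb R\times\mathbb R^{n-1}$, with $\tilde W^I$ depending only on the first component of $\tilde U$, in which (1) reads
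$$A^0\tilde W_t+A\tilde W_x=(\tilde B\tilde W_x)_x+(0,\tilde g(\tilde W_x,\tilde W_x)),\qquad \tilde B=\operatorname{diag}(0,\tilde b).$$
Here $A^0$ is block diagonal, symmetric and positive definite, $\tilde b+\tilde b^T>0$, and $\tilde g$ is quadratic. At the end state $W_+$, the matrix $A$ is symmetric and no eigenvector of $(A^0)^{-1}A$ lies in $\ker\tilde B$.

**(H)** All these functions are $C^4$. The scalar $A^{11}$ is uniformly positive (*inflow*) or uniformly negative (*outflow*). The eigenvalues $a_1<\dots<a_n$ of $dF(U_+)$ are simple and nonzero.

**(B)** Put $U=\tilde U-\bar U$ and $W=\tilde W-\bar W$. We prescribe $W(0,t)=h(t)$ for inflow and $W^{II}(0,t)=h(t)$ for outflow.

**(D)** The Evans function (recalled in Section 4) has no zero in $\operatorname{Re}\lambda\ge0$.

Data are *compatible to order $m$* if the functions $W_j=\partial_t^jW|_{t=0}$, $j\le m$, computed from the equations, are Lipschitz and their prescribed components equal $h^{(j)}(0)$ at $x=0$.

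Write $\langle x\rangle=1+|x|$ and $\chi=\mathbf 1_{\{x<a_nt\}}$. For a large constant $M$, set
$$\theta=\sum_{a_j>0}\langle t\rangle^{-1/2}e^{-(x-a_jt)^2/Mt},\qquad \psi_1=\chi\sum_{a_j>0}\langle x+t\rangle^{-1/2}\langle x-a_jt\rangle^{-1/2},$$
$$\psi_2=(1-\chi)(1+|x-a_nt|+t^{1/2})^{-3/2}.$$

**Theorem.** *Assume (A), (H), (B), (D). Let $1<\alpha\le3/2$. Put $\alpha'=1$ if $a_n>0$ and $\alpha'=\alpha$ otherwise. Suppose the data are compatible to order 1 and, with $E_0$ small,*
$$\|(1+x^2)^{\alpha/2}U_0\|_{H^4}\le E_0,\qquad \langle t\rangle^{\alpha}|h|+\langle t\rangle^{\alpha'}|h'|+\langle t\rangle^{1/4}|h''|\le E_0. \tag{2}$$
*Then there is a global solution, unique among those with $W,W_x,W_t,W_{xt}$ bounded on finite time intervals, and:*

1. *If $\alpha=3/2$, then $|U|+|U_x|\le CE_0(\theta+\psi_1+\psi_2)$.*
2. *$\|U(t)\|_{L^p}\le CE_0\langle t\rangle^{-\frac12(1-\frac1p)}$ for $1\le p\le\infty$.*
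3. *$\|U(t)\|_{H^k}\le CE_0\langle t\rangle^{-1/4}$, with $k=4$ for outflow and $k=2$ for inflow.*
4. *For inflow one may also take $k=4$ if the data are compatible to order 3, with $|W_j|+|W_j'|\le E_0\langle x\rangle^{-\alpha}$ and $|h^{(j+1)}|\le E_0\langle t\rangle^{-1/4}$ for $j=2,3$.*

### Relation to the original statement

For $\alpha=3/2$ this is the nonlinear stability theorem of [NZ], Theorem 1.7 in the April 2008 arXiv text. That statement is false as printed. Section 9 justifies the following two corrections.

* **Boundary data.** The printed statement allows $|h|\sim t^{-1/4}$, and its proof uses $|h|+|h'|\le E_0\langle t\rangle^{-1}$. But part 1 fails for every decay exponent of $h$ below $3/2$, and part 2 fails for exponent 1. For $a_n>0$, our conditions on $h,h'$ are those of the strictly parabolic theorem of [YZ]. For $a_n<0$, we require $h'$ to decay at the rate asserted for $U_x(0,t)$. We do not claim that the condition on $h'$ is optimal.
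* **Inflow regularity.** The printed statement asserts $k=4$ for inflow without the extra hypotheses of part 4. Even $k=3$ is then false, and even when $h=0$.

We have also made compatibility explicit, read $dF$ for $dF^{11}$ in hypothesis (H2) of [NZ], and read $H^4$ for $L^1\cap H^4$ in the decay estimate, since outgoing waves keep their mass.

### Previous work and what is new

Small-amplitude layers were treated by energy methods in [MN, KNZ]. Large-amplitude layers were treated in [YZ] for strictly parabolic systems, and in [NZ2, N] for dimensions $d\ge2$. To my knowledge, [NZ] contains the only previous proof in the present setting. Following [MaZ], it expands the resolvent at high frequency and estimates the singular part and the derivatives of the Green function. It then uses a hierarchy of Friedrichs and Kawashima estimates, together with convolution lemmas quoted from three other papers.

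The present proof makes three simplifications.

* One elementary inequality, Lemma 1, controls $W_x$ by $W$ in any slowly varying weight. It also controls time derivatives and the high-frequency resolvent.
* It then suffices to estimate a time average of $U$, for which any polynomial resolvent bound will do. The averaged Green function has no singular part, and in flux variables no spatial derivative of it is needed.
* The nonlinear convolution estimate reduces to a single one-dimensional integral.

Several ingredients are borrowed. The unknown $r$ in Lemma 1 goes back to Kanel' [K]. Bärlin [B] proves sup-norm damping estimates for relaxation systems. The link between damping and resolvent bounds is due to Zumbrun; see [Z]. The conjugation in Section 4 is from [MZ], the contour shift follows [ZH], and the shape of the bound in part 1 comes from [L, HZ]. We reprove what we use of these. The main quoted tool is the classical parabolic fundamental solution, stated in (9). We neither use nor reprove the separate linearized theorem of [NZ].

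Below, $C$ and $\delta$ are large and small positive constants that may change from line to line.

## 2. Two forms of the equations

Write $W=(p,q)$ with $p$ scalar. Let $\mathcal U$ be the map $\tilde W\mapsto\tilde U$ and let $J=d\mathcal U$, which is block lower triangular. Let $(a,c)$ be the first row of $(A^0)^{-1}A$, and put $b=(A^0_{22})^{-1}\tilde b$ and $\kappa=cb^{-1}$. Comparing the two forms of (1) gives
$$B(\tilde U)\tilde U_x=(0,J_{22}b\,\tilde W^{II}_x),\qquad d(F\circ\mathcal U)=J(A^0)^{-1}A.$$

### Flux variables

The flux $z=F(\tilde U)-B(\tilde U)\tilde U_x-F(U_+)$ vanishes on the profile. Put $Y=(z,q)$. Since $\partial z_1/\partial p=J_{11}a\ne0$ and $J_{22}b$ is invertible, the map $(W,q_x)\mapsto Y$ has invertible linearization. So there are matrices $\mathsf J(x),\mathsf M(x)$ such that, for small $W,W_x$,
$$U_t+z_x=0,\qquad U=\mathsf JY-N_1,\qquad q_x=\mathsf MY+N_2,\qquad |N|\le C(|W|+|W_x|)^2. \tag{3}$$
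Let $\Gamma Y=q$ for outflow and $\Gamma Y=(z_1,q)$ for inflow. Then $|\Gamma Y(0,t)|\le C|h(t)|$. The linearized eigenvalue problem is
$$Y'=\mathbb A(x,\lambda)Y,\qquad \Gamma Y(0)=0,\qquad \mathbb A=\begin{pmatrix}-\lambda\mathsf J\\ \mathsf M\end{pmatrix}.$$

An eigenvalue $\mu$ of $\mathbb A_+(\lambda)=\mathbb A(\infty,\lambda)$ corresponds to a nonzero solution of
$$(\lambda A^0+\mu A-\mu^2\tilde B)W=0, \tag{4}$$
with coefficients at $W_+$. By (A), $A^{21}(W_+)\neq0$. Suppose $\operatorname{Re}\lambda\ge0$, $\lambda\ne0$ and $\mu\in i\mathbb R$. Then $\mu\neq0$, and pairing (4) with $W$ gives $q=0$. Hence $A^{21}p=0$, a contradiction. So $\mathbb A_+(\lambda)$ is hyperbolic for these $\lambda$.

At $\lambda=0$ we have $\mathbb A_+=\left(\begin{smallmatrix}0&0\\ *&M_+\end{smallmatrix}\right)$. An eigenvalue $\mu$ of $M_+$ gives $AW=\mu\tilde BW$ with $q\ne0$. If $\mu\in i\mathbb R$, pairing with $W$ forces $\mu=0$, contrary to $\det A\neq0$. So $M_+$ is hyperbolic. It is the linearization of the profile equation $z=0$. Therefore $\bar W-W_+$ and, by the stationary equations, its first five derivatives are $O(e^{-\vartheta x})$ for some $\vartheta>0$.

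Let $R_j$ be the eigenvectors of $(A^0)^{-1}A$ at $W_+$. Perturbing the simple eigenvalues $a_j$ in (4) gives $\lambda=-a_j\mu+\beta_j\mu^2+O(\mu^3)$, where $\beta_j=R_j^T\tilde BR_j/R_j^TA^0R_j>0$. Thus the $n$ small eigenvalues $\mu_j(\lambda)$ are analytic, and
$$\operatorname{Re}(a_j\mu_j)\le-\xi+C\xi^2-\delta\tau^2\qquad\text{for small }\lambda=\xi+i\tau. \tag{5}$$
Their eigenvectors are analytic, with independent $z$-components $a_jJR_j$ at $\lambda=0$. The remaining spectral subspace at $\lambda=0$ is $\{z=0\}$. So the eigenprojections $\Pi_j(\lambda)$ are analytic, and $\Pi_j(0)$ vanishes on $\{z=0\}$.

### Transport–diffusion form

With $a,b,c,\kappa$ evaluated at $\bar W+W$, the perturbation satisfies
$$p_t+ap_x+cq_x=f_1(x,W),\qquad q_t-bq_{xx}=f_2(x,W,W_x). \tag{6}$$
Differentiate the first equation in $x$ and eliminate $q_{xx}$:
$$p_{xt}+ap_{xx}+\kappa q_t=f_3(x,W,W_x). \tag{7}$$
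Here $f_1\in C^4$ and $f_2,f_3\in C^3$, uniformly in $x$, and all vanish when $W=W_x=0$. The term $-(A^0_{22})^{-1}A^{21}p_x$ in $f_2$ gives
$$\frac{\partial f_3}{\partial p_x}=-\gamma+O(e^{-\vartheta x}+|W|+|W_x|),\qquad \gamma=\frac{A^{12}\tilde b^{-1}A^{21}}{A^0_{11}}(W_+)>0. \tag{8}$$

## 3. The damping lemma

In this section the coefficients are evaluated at $\bar W$ plus a function that is small in Lipschitz norm. Extend $b$ evenly in $x$. Since $b$ is bounded, Lipschitz and uniformly parabolic, $\partial_t-b\partial_x^2$ has a fundamental matrix on the line satisfying
$$|\partial_x^kZ(x,t;y,s)|\le C(t-s)^{-(1+k)/2}e^{-\delta(x-y)^2/(t-s)},\qquad k\le2,\quad 0<t-s\le1; \tag{9}$$
see [F, Ch. 9]. Solutions $v$ with $v,v_x$ and source bounded are given by Duhamel's formula. (For uniqueness, test with $e^{-|x|}A^0_{22}v$.) Affine functions of $x$ are solutions, so $Z_x$ annihilates constants and $Z_{xx}$ annihilates affine functions.

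Fix $\eta=\min\{1,\gamma/(4+4\sup|a|)\}$. Let $I$ be a compact interval or $\mathbb R$. A *weight* is a positive function on $\mathbb R_+\times I$, bounded in $x$, such that
$$w(y,s)\le C_0e^{\eta(|x-y|+t-s)}w(x,t)\qquad(s\le t).$$
Write $\|f\|_w=\sup|f|/w$. For $V=(P,Q)$ define, in the sense of distributions,
$$\mathcal PV=Q_t-bQ_{xx},\qquad \mathcal TV=P_{xt}+aP_{xx}+\kappa Q_t.$$
Say that $V$ has *data of size $E$* if:

* $|V|+|V_x|\le Ew$ at the initial time, if there is one;
* $|Q|+|Q_t|\le Ew$ at $x=0$;
* for inflow, $|P_x|\le C_0|Q_x|+Ew$ at $x=0$.

**Lemma 1.** *Let $V$ be continuous, with $\|V\|_w+\|V_x\|_w<\infty$ and data of size $E$.*

*(a) Suppose that*
$$|\mathcal PV|\le C_0(|V|+|V_x|)+Ew,$$
$$|\mathcal TV+\gamma P_x|\le(\tfrac\gamma2+C_0e^{-\vartheta x})|P_x|+C_0(|V|+|Q_x|)+Ew.$$
*Then $\|V_x\|_w\le C(E+\|V\|_w)$.*

*(b) If $|I|\le1$, then*
$$\|V\|_w+\|V_x\|_w\le CE+C|I|^{1/2}(\|P_t\|_w+\|\mathcal PV\|_w+\|\mathcal TV\|_w).$$

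*The constants depend only on $C_0$, the system and the profile.*

**Proof.** (a) Put $X=E+\|V\|_w$. Extend $\mathring Q=Q-e^{-x}Q(0,t)$ oddly in $x$. It solves a parabolic equation on the line with source $\mathcal PV+O(Ew)$. Duhamel's formula on $[t-\tau,t]$ and (9) give, for $0<\tau\le1$,
$$\|Q_x\|_w\le C\tau^{-1/2}X+C\tau^{1/2}\|V_x\|_w .$$
If $t-\tau\notin I$, start at the initial time instead, and use the Lipschitz bound on the data and $\int Z_x\,dy=0$.

Next let $r=P_x+\kappa Q$. Then
$$(\partial_t+a\partial_x)r=\mathcal TV+O(|Q|+|Q_x|).$$
In particular $r$ is locally Lipschitz along almost every characteristic $\dot x=a$, which defines the trace of $P_x$. Along characteristics,
$$\tfrac{d}{dt}|r|\le-(\tfrac\gamma2-C_0e^{-\vartheta x})|r|+C(X+\|Q_x\|_w)w.$$
Since $|a|\ge\delta$, we have $\int e^{-\vartheta x(s)}ds\le C$. By the choice of $\eta$, $w(x(s),s)\le C_0e^{\gamma(t-s)/4}w(x(t),t)$. Integrating back to the boundary, the initial time, or $-\infty$ gives $\|r\|_w\le C(X+\|Q_x\|_w)$. Hence
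$$\|V_x\|_w\le C\tau^{-1/2}X+C\tau^{1/2}\|V_x\|_w,$$
and we take $\tau$ small.

(b) Duhamel's formula from the initial time gives $\|Q\|_w+\|Q_x\|_w\le CE+C|I|^{1/2}\|\mathcal PV\|_w$. Now integrate $P_t$ in time and the equation for $r$ along characteristics. ∎

We will combine the lemma with an averaging inequality. If $u=v_x+f$ and $0<\ell\le1$, comparing $u(x)$ with its mean over $[x,x+\ell]$ gives
$$\|u\|_w\le C\big(\ell\|u_x\|_w+\ell^{-1}\|v\|_w+\|f\|_w\big). \tag{10}$$

## 4. The mollified Green function

Near any $\lambda_0$ there is an invertible matrix $S(x,\lambda)=I+O(e^{-\delta x})$, analytic in $\lambda$, which maps solutions of $Y'=\mathbb A_+Y$ to solutions of $Y'=\mathbb AY$. Indeed, $\Theta=S-I$ must solve
$$\Theta'-[\mathbb A_+,\Theta]=(\mathbb A-\mathbb A_+)(I+\Theta).$$
Choose $\delta<\vartheta$ so that $[\mathbb A_+(\lambda_0),\cdot]$ has no eigenvalue with real part $-\delta$. The left side then has a right inverse on $e^{-\delta x}L^\infty(x_0,\infty)$, analytic in $\lambda$ and bounded uniformly in $x_0$. Solve by contraction for large $x_0$, and continue to $x=0$ by the linear ODE.

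Let $\Pi^s(\lambda)$ be the stable projection of $\mathbb A_+(\lambda)$. By (5) it continues analytically to $\lambda=0$, where it includes the $\Pi_j$ with $a_j>0$. The Evans function is the determinant of $\Gamma S(0,\lambda)$ on $\operatorname{ran}\Pi^s$. So (D) says that this map has an inverse $\Xi(\lambda)$ for $\operatorname{Re}\lambda\ge0$.

Put $\mathcal E(x)=e^{x\mathbb A_+}\Pi^s$ for $x\ge0$ and $\mathcal E(x)=-e^{x\mathbb A_+}(I-\Pi^s)$ for $x<0$, and define
$$\mathcal K_\lambda(x)=S(x)\mathcal E(x)\Xi,\qquad \mathcal G_\lambda(x,y)=\big[S(x)\mathcal E(x-y)-\mathcal K_\lambda(x)\Gamma S(0)\mathcal E(-y)\big]S(y)^{-1}. \tag{11}$$
Where $\mathbb A_+$ is hyperbolic and $\Xi$ exists, every bounded solution of $Y'=\mathbb AY+f$, with $f$ bounded, equals $\mathcal K_\lambda\Gamma Y(0)+\int_0^\infty\mathcal G_\lambda f\,dy$.

**Lemma 2.** *For $\operatorname{Re}\lambda>-\eta$ and $|\lambda|$ large, the kernels (11) exist and satisfy*
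$$|\mathcal K_\lambda(x)|\le C|\lambda|e^{-\eta x},\qquad |\mathcal G_\lambda(x,y)|\le C|\lambda|^3e^{-\eta|x-y|}.$$

**Proof.** Let $\varpi(x)$ be bounded above and away from zero, with $|\varpi'|\le\eta\varpi$. We claim that bounded solutions of $Y'=\mathbb AY+f$ satisfy
$$\|Y\|_\varpi\le CE,\qquad E=|\lambda|\big(\|f\|_\varpi+\|f'\|_\varpi+|\Gamma Y(0)|/\varpi(0)\big). \tag{12}$$
Define $W$ by $J(\bar W)W=\mathsf JY$. Then $e^{\lambda t}W$ solves the linearizations of (6) and (7), up to errors $e^{\lambda t}O(|\lambda||f|+|f'|)$. Lemma 1(a), with $I=\mathbb R$ and $w=e^{t\operatorname{Re}\lambda}\varpi$, gives
$$\|W'\|_\varpi+\|Y\|_\varpi\le C(E+\|W\|_\varpi).$$
Apply (10) with $\ell=|\lambda|^{-1/2}$ to $\mathsf JY=(-z/\lambda)'+O(|f|)$. This gives $\|W\|_\varpi\le C|\lambda|^{-1/2}\|W\|_\varpi+CE$, and (12) follows.

Estimate (12) also holds for the constant profile $W_+$. Taking $f=0$ and $\varpi=1+Le^{-\eta x}$ with $L\to\infty$ excludes solutions $e^{i\xi x}Y_0$. So $\mathbb A_+$ is hyperbolic in this connected region, and its stable dimension is constant. By (12), $\Gamma S(0)$ is injective on $\operatorname{ran}\Pi^s$. Hence $\Xi$ exists.

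To bound $\mathcal K_\lambda$, take $\varpi=e^{-\eta x}+\epsilon$ and let $\epsilon\to0$. For $\mathcal G_\lambda$, let $\mathcal F$ be the fundamental matrix with $\mathcal F(y)=I$; it is bounded on $[y,y+1/|\lambda|]$. Let $\phi$ be a smooth cutoff, equal to 1 near 0 and to 0 beyond 1. Subtracting $\mathbf 1_{x>y}\,\phi(|\lambda|(x-y))\mathcal F(x)$ from $\mathcal G_\lambda(x,y)$ removes the jump. The difference has a source with $|f|+|f'|\le C|\lambda|^2\mathbf 1_{[y,y+1]}$. Apply (12) with $\varpi=e^{-\eta|x-y|}+\epsilon$. ∎

Let $\rho\in C_c^\infty(0,1)$. Its Laplace transform $\hat\rho$ decays faster than any power of $|\lambda|$ in $\operatorname{Re}\lambda\ge-1$. Put $\mathcal G^1_\lambda=\mathcal G_\lambda\operatorname{diag}(\lambda I_n,I_{n-1})$ and define
$$(K,G,G^1)=\frac1{2\pi i}\int_{\operatorname{Re}\lambda=1}e^{\lambda t}\hat\rho(\lambda)\,(\mathcal K_\lambda,\mathcal G_\lambda,\mathcal G^1_\lambda)\,d\lambda .$$
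Moving the line to the right shows that these kernels vanish for $t\le0$. With $g(x,t)=(4\pi\nu t)^{-1/2}e^{-x^2/4\nu t}$, set
$$\mathcal H=\sum_{j,k}g\Big(x-\frac{a_j}{a_k}y-a_jt,\,t\Big),\qquad \mathcal R=e^{-\delta y}\sum_{a_j>0}g(x-a_jt,t)+e^{-\delta(|x-y|+t)}.$$
The first sum runs over the pairs with $j=k$ or $a_j>0>a_k$.

**Lemma 3.** *For some $\nu,\delta>0$ independent of $\rho$,*
$$|K|\le C_\rho\mathcal R|_{y=0},\qquad |G|\le C_\rho(\mathcal H+\mathcal R),\qquad |G^1|\le C_\rho(t^{-1/2}\mathcal H+\mathcal R).$$
*The terms containing $g$ may be omitted for $t\le1$.*

**Proof.** On a small square $\mathcal Q=\{|\operatorname{Re}\lambda|,|\operatorname{Im}\lambda|\le d\}$,
$$\mathcal E(x)=\operatorname{sgn}(x)\sum_{x/a_j>0}e^{\mu_jx}\Pi_j+O(e^{-\delta|x|}),\qquad |\mu_j|\ll\delta .$$
Hence $\mathcal G_\lambda$ is a sum of terms of three types, each analytic in $\lambda$:

* (I) $O(1)\,\Pi_kS(y)^{-1}e^{\mu_jx-\mu_ky}$, where either $j=k$ and $(x-y)/a_j>0$, or $a_j>0>a_k$;
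* (II) $O(e^{-\delta y})e^{\mu_jx}$, where $a_j>0$;
* (III) $O(e^{-\delta|x-y|})$.

Here a product $O(e^{-\delta x})\Pi_kS(y)^{-1}e^{-\mu_ky}$ counts as type I if $x<y$, and as type III otherwise. The kernel $\mathcal K_\lambda$ consists of types II and III with $y=0$.

In $\mathcal G^1_\lambda$, the amplitude of a type I term is $\lambda\,O(1)+O(e^{-\delta y})$, because $\Pi_k(0)$ vanishes on $\{z=0\}$. The second part gives a term of type II if $a_j>0$, and of type III otherwise.

Outside $\mathcal Q$, condition (D), compactness and Lemma 2 give the bound $C|\lambda|^4e^{-\delta|x-y|}$ for all three kernels on $\operatorname{Re}\lambda\ge-\eta'$, for some $0<\eta'\ll d^2$. Move the contour to the rays $\operatorname{Re}\lambda=-\eta'$, $|\operatorname{Im}\lambda|\ge d$, joined inside $\mathcal Q$. The rays contribute $O(e^{-\delta(|x-y|+t)})$. So do the type III terms, if we join the rays by a straight segment.

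It remains to integrate $O(|\lambda|^\ell)e^{\lambda t+\mu_jx-\mu_ky}$ for $\ell=0,1$. Type II is the case $y=0$, times $e^{-\delta y}$. Put
$$\sigma=\frac x{a_j}-\frac y{a_k}\ge\delta|x-y|,\qquad \Delta=\frac{(t-\sigma)^2}{t+\sigma},\qquad \xi_0=\eta'\,\frac{\sigma-t}{\sigma+t}.$$
By (5), the real part of the exponent is at most $\xi(t-\sigma)+\sigma(C\xi^2-\delta\tau^2)$. Join the rays by the segment $[\xi_0-id,\xi_0+id]$ and two horizontal segments.

On the horizontal segments $\xi(t-\sigma)\le\eta'(3\sigma-t)$, as one checks at their endpoints. So the exponent there is at most $-\eta'(t+\sigma)$.

On the vertical segment it is at most $-\eta'\Delta/2-\delta\sigma\tau^2$, and $|\xi_0|\le(\Delta/t)^{1/2}$. If $t\ge1$ and $t/2\le\sigma\le2t$, the integral is therefore at most $Ct^{-(1+\ell)/2}e^{-\delta(t-\sigma)^2/t}$, the required Gaussian. Otherwise $\Delta\ge\delta(t+\sigma)-C$, and the integral is $O(e^{-\delta(t+\sigma)})$. ∎

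## 5. The weight

Let $\Phi(\cdot,t)=g(\cdot,t)*\langle\cdot\rangle^{-\alpha}$ on the whole line, and define
$$\omega=\psi_1+\sum_{l\in\mathcal J}\Phi(x-a_lt,t),\qquad \mathcal J=\{l:a_l>0\}\cup\{n\}.$$
We have $\Phi(\xi,t)\asymp\langle t\rangle^{-1/2}$ for $|\xi|\le\langle t\rangle^{1/2}$, and $g\le C\Phi$ for $t\geq1$. Also
$$\delta(|\xi|+\langle t\rangle^{1/2})^{-\alpha}\le\Phi(\xi,t)\le C\langle t\rangle^{-1/2}e^{-\xi^2/16\nu t}+C(|\xi|+\langle t\rangle^{1/2})^{-\alpha}. \tag{13}$$
For the lower bound, restrict $g$ to $[-\sqrt t,\sqrt t]$. For the upper bound, split the convolution at $|y|=|\xi|/2$. It follows that
$$\|\omega(t)\|_{L^1}\le C,\qquad \omega\le C\langle t\rangle^{-1/2},\qquad \omega(x,0)\asymp\langle x\rangle^{-\alpha},\qquad \omega(0,t)\asymp\langle t\rangle^{-\alpha'}.$$
If $\alpha=3/2$ and $M\ge16\nu$, it also follows that $\omega\le C(\theta+\psi_1+\psi_2)$.

Next, $\omega$ varies slowly:
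$$\omega(y,s)\le C(1+|x-y|+t-s)^3\omega(x,t)\qquad(s\le t). \tag{14}$$
For $\Phi$, this follows from $\langle\xi\rangle\le\langle\xi'\rangle\langle\xi-\xi'\rangle$ and the semigroup property. For $\psi_1$, it is clear unless $\chi(y,s)=1$ and $\chi(x,t)=0$. In that case $0\le x-a_nt\le x-y$ and $\psi_1(y,s)\le C\Phi(0,s)$, so the bound for $\Phi$ applies.

Finally,
$$\omega^2\le C\langle t\rangle^{-1/2}\sum_{l\in\mathcal J}\Phi(x-a_lt,t). \tag{15}$$
Indeed, the summands of $\psi_1$ have squares at most $\langle t\rangle^{-1}\langle\xi\rangle^{-1}$, where $\xi=x-a_lt$ and $|\xi|\le Ct$. This is at most $\langle t\rangle^{-1}$ and also at most $C\langle t\rangle^{-1/2}\langle\xi\rangle^{-3/2}$.

**Lemma 4.** *For $x\ge0$, $t\ge1$ and $a_j>0$, each of the following is at most $C\omega(x,t)$:*
$$\int_0^\infty\mathcal H(x,t;y)\langle y\rangle^{-\alpha}dy,\qquad \int_0^tg(x-a_j(t-s),t-s)\langle s\rangle^{-\alpha}ds,$$
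$$\int_0^t\!\!\int_0^\infty(t-s)^{-1/2}\mathcal H(x,t-s;y)\,\omega^2(y,s)\,dy\,ds .$$

**Proof.** Rescaling $y$ bounds the first integral by $C\sum_l\Phi(x-a_lt,t)$. The terms with $a_l<0$ are $O(\langle x+t\rangle^{-\alpha})$, hence $O(\omega)$.

The second integral solves $u_t+a_ju_x=\nu u_{xx}$ in $x>0$, vanishes at $t=0$, and is $O(\langle t\rangle^{-\alpha})$ at $x=0$. By the maximum principle it is at most $C\Phi(x-a_jt,t)$.

For the third, fix a pair $(j,k)$ in $\mathcal H$ and an index $l$ in (15). Put $\varsigma=a_j/a_k$ and $a'=\varsigma a_l$. Each of $a_j,a'$ is negative or is a positive characteristic speed. Extend the $y$-integral to $\mathbb R$ and convolve the Gaussians. This leaves a constant times
$$\int_0^t\Phi\big(x-a_j(t-s)-a's,\;t-s+\varsigma^2s\big)\frac{ds}{\sqrt{s(t-s)}} .$$
If $a'=a_j$, then $\varsigma=1$ and this equals $\pi\Phi(x-a_lt,t)$.

Otherwise $\sigma=a_j(t-s)+a's$ sweeps the open interval $\mathcal I$ between $a_jt$ and $a't$. Put $u=\operatorname{dist}(\sigma,\partial\mathcal I)$ and $D=\operatorname{dist}(x,\partial\mathcal I)+\sqrt t$. The measure has mass $\pi$ and is at most $C(tu)^{-1/2}d\sigma$. By (13), the integrand is at most $C\Psi(x-\sigma)$, where
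$$\Psi(\xi)=\sqrt t\,(|\xi|+\sqrt t)^{-2}+(|\xi|+\sqrt t)^{-\alpha},\qquad\|\Psi\|_{L^1}\le C.$$
If $x\in\mathcal I$, the set $u\ge D/2$ contributes at most $C(tD)^{-1/2}\le C\psi_1$. In all other cases $|x-\sigma|+\sqrt t\ge(D+u)/3$. The contribution is then at most
$$C\int_0^\infty u^{-1/2}(D+u)^{-2}du+CD^{-\alpha}\le CD^{-\alpha}\le C\omega. \qquad\blacksquare$$

## 6. Global existence and decay

Take $m=1$, or $m=3$ under the hypotheses of part 4. Use the weights $w_0=\omega$ and $w_j=\omega+\langle t\rangle^{-1/4}e^{-\eta x}$ for $j\ge1$. For a solution on $[0,T]$, put
$$\zeta_j=\|\partial_t^jW\|_{w_j}+\|\partial_t^jW_x\|_{w_j}.$$

**Claim.** *There are $\varepsilon_0,C_*>0$, independent of $T$, such that $\sum_{j\le m}\zeta_j\le\varepsilon_0$ implies $\sum_{j\le m}\zeta_j\le C_*E_0$.*

*Step 1: reduction to a time average.* By (6)–(8), Lemma 1(a) applies to $W$ and gives
$$\zeta_0\le C(E_0+\|U\|_\omega).$$
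Apply (10) with $\ell=\sqrt s$ to $U(t)-U(t-s)=-\partial_x\int_{t-s}^tz$. For $s\le\min(1,t)$, this gives
$$|U(x,t)-U(x,t-s)|\le C\sqrt s\,\zeta_0\,\omega(x,t).$$
Take $\rho\ge0$ with integral 1 and support in $(0,\epsilon)$, and extend all functions by zero outside $[0,T]$. Then $\|U-\rho*U\|_\omega\le C(E_0+\sqrt\epsilon\,\zeta_0)$ on $[0,T]$, with $C$ independent of $\rho$. Fixing $\epsilon$ small, we obtain
$$\zeta_0\le C(E_0+\|\rho*U\|_\omega). \tag{16}$$

*Step 2: the time average.* The Laplace transform of (3) over $[0,T]$ is
$$\hat Y'=\mathbb A\hat Y+(U_0-e^{-\lambda T}U(T),\,0)+(\lambda\hat N_1,\hat N_2).$$
Solve by (11), multiply by $\hat\rho$, and invert. The term $U(T)$ contributes nothing for $t\le T$, because $G$ vanishes at nonpositive times. Thus
$$\begin{aligned}\rho*Y(x,t)={}&\int_0^\infty G(x,t;y)(U_0(y),0)\,dy+\int_0^tK(x,t-s)\Gamma Y(0,s)\,ds\\&+\int_0^t\!\!\int_0^\infty G^1(x,t-s;y)N(y,s)\,dy\,ds.\end{aligned}$$
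Insert Lemma 3, the bounds (2), and $|N|\le C\zeta_0^2\omega^2$. The exponential term of $\mathcal R$ is handled by (14). The Gaussian terms are handled by Lemma 4, by $g\le C\Phi$, and by
$$\int_0^\infty e^{-\delta y}\omega^2(y,s)\,dy\le C\omega(0,s)^2\le C\langle s\rangle^{-\alpha}.$$
So $\|\rho*Y\|_\omega\le C(E_0+\zeta_0^2)$, and by (3) the same holds for $\rho*U$. Now (16) gives $\zeta_0\le CE_0$.

*Step 3: time derivatives.* Suppose $\zeta_i\le CE_0$ for $i<j$, and put $V=\partial_t^jW$. Write (6) and (7) as
$$q_{xx}=b^{-1}(q_t-f_2),\qquad p_{xx}=a^{-1}(f_3-p_{xt}-\kappa q_t), \tag{17}$$
and apply $\partial_t^j$. The coefficient of $P_x$ differs from (8) only by $O(|W_t|)$. So the inequalities of Lemma 1(a) hold with weight $w_j$ and $E=CE_0$.

The data have size $CE_0$ by hypothesis, using Sobolev embedding when $j=1$. For inflow, the condition on $P_x$ follows by applying $\partial_t^j$ to $p_x=a^{-1}(f_1-p_t-cq_x)$ at $x=0$. Hence $\zeta_j\le C(E_0+\|V\|_{w_j})$.

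The conservation law gives $JV=-\partial_x\partial_t^{j-1}z+O(E_0w_j)$, with $\partial_t^{j-1}z=O(E_0w_j)$. By (10), $\|V\|_{w_j}\le C\ell\zeta_j+C\ell^{-1}E_0$. Taking $\ell$ small proves the claim.

*Conclusion.* Lemma 5 below starts the solution, and extends any solution with $\sum\zeta_j\le C_*E_0$ by a fixed time while keeping $\sum\zeta_j\le CE_0\le\varepsilon_0$. The claim then restores the bound $C_*E_0$. So the solution is global and $|U|+|U_x|\le CE_0\omega$. This proves parts 1 and 2.

By (17), differentiated up to twice in $(x,t)$ when $m=3$, we get $|\partial_x^kW|\le CE_0w_1$ for $k\le m+1$. Moreover $\|w_1(t)\|_{L^2}\le C\langle t\rangle^{-1/4}$, and the Sobolev norms of $U$ and $W$ are equivalent (Lemma 6). This proves part 4 and the $H^2$ bound in part 3.

## 7. The outflow $H^4$ bound

Write $f\in\mathcal O^k$ if $\|f(t)\|_{H^k}\le CE_0\langle t\rangle^{-1/4}$. Section 6 and (17) give $p\in\mathcal O^2$, $q\in\mathcal O^3$ and $W_t\in\mathcal O^1$, with $W_{xx}$ bounded. We gain the remaining derivatives in two kinds of step.

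**Transport step.** *For $k=1,2$: if $p\in\mathcal O^{k+1}$, $q\in\mathcal O^{k+2}$ and $q_t\in\mathcal O^k$, then $p\in\mathcal O^{k+2}$.*

Put $r_k=\partial_x^{k+1}p+\kappa\partial_x^kq$. Differentiating (7) $k$ times gives
$$(\partial_t+a\partial_x+\gamma_k)r_k=\varphi+f,\qquad \gamma_k=ka_x-\partial f_3/\partial p_x.$$
Here $\varphi$ is the $k$th partial derivative of $f_3$ in its first argument. The term $f$ lies in $\mathcal O^1$, being a sum of products of $\mathcal O^1$ functions with coefficients Lipschitz in $x$. Also $\varphi$ is Lipschitz in $x$, and $\varphi,\varphi_t\in\mathcal O^0$.

For outflow, backward characteristics never meet the boundary, so we may differentiate the characteristic formula for $r_k$. The function $u=\partial_xr_k-\varphi/a$ satisfies
$$(\partial_t+a\partial_x+\gamma_k+a_x)u\in\mathcal O^0,\qquad\|u(0)\|_{L^2}\le CE_0.$$
Since $\gamma_k-\gamma$ and $a_x$ are $O(e^{-\vartheta x}+E_0)$, the solution operator has $L^2$ norm at most $Ce^{-\gamma(t-s)/2}$. Hence $u\in\mathcal O^0$, as required.

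**Diffusion step.** *If $p\in\mathcal O^3$, then $q_t\in\mathcal O^2$ and $q\in\mathcal O^4$.*

By (7), $p_{xt}\in\mathcal O^1$. So $\mathring Q=q_t-e^{-x}h'$ lies in $\mathcal O^1$, vanishes at $x=0$, and solves
$$\mathring Q_t-b\mathring Q_{xx}=(\partial f_2/\partial q_x)\mathring Q_x+f,\qquad f\in\mathcal O^1.$$
The odd extension of $v\in H^1(\mathbb R_+)$ satisfies $\|v(\cdot+y)-v\|_{L^2}\le C|y|^{1/2}\|v\|_{H^1(\mathbb R_+)}$. Since $Z_{xx}$ annihilates constants, (9) gives
$$\|Z(t,s)v\|_{H^2}\le C(t-s)^{-3/4}\|v\|_{H^1(\mathbb R_+)}.$$
Since $Z_{xx}$ annihilates affine functions, $Z(t,s)$ is also bounded on $H^2\cap H^1_0$.

Iterate Duhamel's formula on $[\max(0,t-1),t]$. The resulting Volterra series converges to $\mathring Q$ in $H^1$. As $(t-s)^{-3/4}$ is integrable, it converges in $H^2$ too, and gives $\mathring Q\in\mathcal O^2$. Then $q\in\mathcal O^4$ by (17).

Apply the transport step with $k=1$, the diffusion step, and the transport step with $k=2$. This gives $W\in\mathcal O^4$ and completes the proof of the theorem. ∎

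## 8. Two auxiliary lemmas

**Lemma 5 (short-time existence).** *Let the data at time $T$ be compatible to order $m\in\{1,3\}$. Suppose that, for $j\le m$ and small $E$,*
$$|W_j|+|W_j'|\le Ew_j(\cdot,T),\qquad |h^{(j)}|+|h^{(j+1)}|\le Ew_j(0,\cdot).$$
*Then there is a unique solution on $[T,T+\tau_0]$, with $\sum\zeta_j\le CE$. The constants $\tau_0,C$ are independent of $T$.*

**Proof.** Let $\mathcal N(W)$ be $\sum\zeta_j$, computed with the weight $w_1$ for every $j$. Consider functions $W^\flat$ with small $\mathcal N$ that satisfy the boundary condition and $\partial_t^jW^\flat(T)=W_j$ for $j\le m$. One such function, with $\mathcal N\le CE$, is the Taylor polynomial in time plus $e^{-x}$ times the Taylor remainder of $h$.

Define $W$ by solving (6) with $a,b,c,f_1,f_2$ evaluated at $W^\flat$: first $q$ by Duhamel's formula, then $p$ by characteristics. Solve the time-differentiated linear problems, with data $W_j$, in the same way. By compatibility their solutions are $V=\partial_t^jW$. No derivative is lost in the transport equation, because $P+\int_0^x\kappa Q$ solves a transport equation whose source is Lipschitz in $x$. Thus $\mathcal N(W)<\infty$.

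Each of $P_t,\mathcal PV,\mathcal TV$ is bounded by $C(\mathcal N(W)+\mathcal N(W^\flat))w_1$. At an inflow boundary $W^\flat=h$, so the condition on $P_x$ follows as in Step 3. Lemma 1(b), applied successively for $j=0,\dots,m$, gives
$$\mathcal N(W)\le CE+C\sqrt{\tau_0}\,(\mathcal N(W)+\mathcal N(W^\flat)).$$
For small $\tau_0$ the iteration therefore preserves a ball $\mathcal N\le C'E$.

Differences of iterates have data of size zero. Since $W_{xx}$ and $W_t$ are bounded, Lemma 1(b) shows that the iteration contracts in $\|W\|_{w_1}+\|W_x\|_{w_1}$. The limit is a solution in the same ball. One more application of Lemma 1(b), to $W$ with weight $\omega$, gives $\zeta_0\le CE$. The difference estimate with weight 1 gives uniqueness. ∎

**Lemma 6.** *For perturbations small in $H^3$, $\|U\|_{H^k}\asymp\|W\|_{H^k}$ for $k\le4$.*

**Proof.** This is the chain rule if $k\le3$, or if $\mathcal U\in C^5$. When $\mathcal U$ is only $C^4$, the equations supply the missing derivative.

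Comparing the quadratic terms in the two forms of (1) shows that $d^2\mathcal U[\xi,(0,b\xi^{II})]$ is $C^3$ for each fixed $\xi$. The Lyapunov map $H\mapsto Hb+b^TH$ is invertible. So $\partial_q^2\mathcal U$, and then $\partial_p\partial_q\mathcal U$, are $C^3$. Cross-differentiating $d(F\circ\mathcal U)=J(A^0)^{-1}A$ now shows that $(\partial_p\mathcal U)c\in C^4$. Hence $JR\in C^4$, where $R=\binom{-c/a}{I}$.

Let bars denote values on the profile. Since $\bar W_x=\bar R\,\bar W^{II}_x$,
$$U_x-JW_x=\big[(JR-\bar J\bar R)-J(R-\bar R)\big]\bar W^{II}_x .$$
The right side has $H^3$ norm at most $C\|W\|_{H^3}$. ∎

## 9. Why the corrections are needed

Consider the linear inflow system
$$p_t+2p_x+q_x=0,\qquad q_t+p_x+2q_x=q_{xx},\qquad v_t+2v_x=v_{xx},$$
with $\bar U=0$. It satisfies (A) and (H), with speeds $1,2,3$. The $L^2$ energy identity excludes zeros of the Evans function for $\operatorname{Re}\lambda\ge0$, $\lambda\neq0$. At $\lambda=0$ the continued stable space consists of the constants, so (D) holds.

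### Decay of the boundary data

Take zero initial data and $v(0,t)=h(t)\ge0$, where $h$ is smooth, vanishes near 0, and equals $\epsilon t^{-\beta}$ for $t\ge1$. Then
$$v(x,t)=\int_0^t\frac{x}{\sqrt{4\pi s^3}}\,e^{-(x-2s)^2/4s}\,h(t-s)\,ds .$$
The kernel is a probability density in $s>0$, with mean $x/2$ and variance $x/4$. By Chebyshev's inequality,
$$v(2t-2\ell,t)\ge\delta\epsilon\,\ell^{-\beta}\qquad(2\sqrt t\le\ell\le t/4).$$
For $\ell=t^\sigma$ with $1/2<\sigma<1$, the function $\theta+\psi_1+\psi_2$ is $O((t\ell)^{-1/2})$ at this point. Letting $\sigma\downarrow1/2$ shows that part 1 requires $\beta\ge3/2$. For $\beta=1$ the $L^1$ norm is unbounded. For $\beta=1/4$ so is the $L^2$ norm.

### Inflow regularity

Take $h=0$, $p_0=v_0=0$, and $q_0=\epsilon^{7/2}\phi(x/\epsilon)$, where $0\le\phi\in C_c^\infty(0,\infty)$ is nonzero. These data are bounded in weighted $H^4$ and compatible to all orders, so the solutions are smooth. Suppose that $\sup_t\|W(t)\|_{H^3}$ stays bounded along a sequence $\epsilon\to0$.

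The function $r=p_x+q$ solves $r_t+2r_x+r=q$. The energy identity for $r_{xx}$ gives $\int_0^t|r_{xx}(0,s)|^2ds\le C\langle t\rangle$. At $x=0$ the equations give
$$q_x=-2r,\qquad r_{tt}=4r_{xx}+4r_x+5r.$$
Since $r$ and $r_t$ vanish at the corner, it follows that $|q_x(0,t)|\le Ct^{3/2}\langle t\rangle^{1/2}$.

Now test the second equation with $\varphi=e^{-x/\epsilon-t/\epsilon^2}$, which satisfies $\varphi_t+\varphi_{xx}=0$:
$$\int_0^\infty q_0e^{-x/\epsilon}dx=\int_0^\infty q_x(0,t)e^{-t/\epsilon^2}dt-\iint(p+2q)\varphi_x\,dx\,dt .$$
The left side is a positive multiple of $\epsilon^{9/2}$. Since $\|W(t)\|_{L^2}\le\|W_0\|_{L^2}=O(\epsilon^4)$, the right side is $O(\epsilon^5)+O(\epsilon^{11/2})$. This is a contradiction. By linearity, data arbitrarily small in weighted $H^4$ produce solutions arbitrarily large in $H^3$.
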